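# Constant-Delay Enumeration of Minimal Steiner Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Kurita, and Wasa [PODS 2022] enumerate the minimal Steiner trees of an undirected graph with $n$ vertices and $m$ edges with $O(n+m)$ delay, using $O(n(n+m))$ preprocessing time and $O(n^2)$ space. We improve all three bounds. Our deterministic algorithm has constant worst-case delay and uses $O(n+m)$ preprocessing time and $O(n+m)$ space, for any number of terminals. Each solution is reported as a pointer to a binary tree whose leaves are its edges. If solutions must be written out in full, each tree $T$ takes $O(|T|)$ time in the worst case, which is optimal.

## 1 Introduction

In keyword search on data graphs, an answer to a query is a minimal subtree linking the nodes of the given keywords. Kimelfeld and Sagiv [9] studied how to list all such answers. For undirected graphs, these answers are minimal Steiner trees.

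Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges, and let $W\subseteq V$ be a set of at least two *terminals*. A *Steiner tree* of $(G,W)$ is a subtree containing $W$. It is inclusion-wise minimal exactly when all its leaves are terminals. We write $|T|$ for the number of edges of $T$.

**Definition 1 (Steiner Tree Enumeration).** Given $(G,W)$, report every minimal Steiner tree of $(G,W)$ exactly once.

The *delay* of an algorithm is the longest time it needs, after preprocessing, to report the next solution or to announce that none remains. To our knowledge, the best bounds for the general problem are those of Kobayashi, Kurita, and Wasa [10]; see Table 1.

| Terminals | Time per solution | Preprocessing | Space |
|---|---|---|---|
| any [9] | $O(m(\lvert T_i\rvert+\lvert T_{i-1}\rvert))$ delay | $O(m\lvert T_1\rvert)$ | $O(nm)$ |
| any [10] | $O(n+m)$ delay | $O(n(n+m))$ | $O(n^2)$ |
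| any [10] | $O(n+m)$ amortized | $O(n+m)$ | $O(n+m)$ |
| any [this work], explicit output | $O(\lvert T_i\rvert)$ delay | $O(n+m)$ | $O(n+m)$ |
| any [this work], implicit output | $O(1)$ delay | $O(n+m)$ | $O(n+m)$ |

*Table 1. Bounds for Steiner Tree Enumeration, where $T_i$ is the $i$-th solution.*

Better amortized bounds are known in the two extreme cases. For $|W|=2$, Birmelé et al. [1] list all paths in time linear in the input size plus their total length. For $W=V$, spanning trees can be listed by their differences in constant amortized time [8, 12]. Gawrychowski and Knapik [5] recently obtained the same bound for directed spanning trees, with $O(m)$ delay.

Edge-by-edge differences cannot give constant time for Steiner trees, because replacing every edge by a path of length $L$ multiplies every difference by $L$. We use *ropes* [2] instead. A rope is empty, a single input edge, or an immutable node pointing to two nonempty ropes. It represents the collection of its leaves, which can be read in time proportional to their number.

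**Our contribution:** We prove the following theorem on the word RAM.

**Theorem 2.** *Steiner Tree Enumeration can be solved deterministically with $O(1)$ delay, $O(n+m)$ preprocessing time, and $O(n+m)$ space. Each solution is reported as a rope that stays valid until the next solution is requested. In particular, with the same preprocessing time and space, the solutions can be written out explicitly in $O(|T|)$ worst-case time for each tree $T$.*

If the edges have weights that can be added in constant time, we can store a sum in each rope node. The weight of every solution is then also reported with constant delay. We do not treat the forest, terminal, and directed variants considered in [10].

The algorithm grows a tree from a root and keeps only the *core* in explicit form. This is the part of the remaining graph that lies on paths between terminals. Everything else is folded into labels on edges at the root. A branching step keeps almost the whole core usable in every child, which pays for linear work per child. When the core is empty, the labels unfold into a single $s$-$t$ path instance.

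Turning the amortized bound into a delay bound in linear space needs more. The general method of Capelli and Strozecki [3] loses a factor logarithmic in the number of solutions. We instead arrange that every instance has substantially smaller children that together contain linearly many solutions. If these children are visited first, any time interval with $q$ outputs has length $O(q+m)$. Uno's output queue [14], also used in [10], then needs only $O(m)$ pointers.

## 2 Preliminaries

Graphs may have parallel edges. A *block* is a maximal 2-connected subgraph or a bridge, where two parallel edges count as a cycle. For connected $G$, let $\mu(G)=|E(G)|-|V(G)|+1$. We use the following standard facts.

- The quantity $\mu$ is additive over blocks, and blocks can be found in linear time.
- All $u$-$v$ paths traverse the same blocks, and every edge of these blocks lies on a $u$-$v$ path.
- A path with both ends in a connected union of blocks stays inside that union.

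For a rooted tree $T$, we denote the subtree rooted at $c$ by $T_c$. Graphs are stored as doubly linked lists of vertex and edge records. Subroutines build adjacency lists in scratch space, which is released before any recursive call.

A *family* is a multiset of multisets of input edges. The *product* of two families consists of the unions of one member from each. All our transformations preserve or partition families *with multiplicity*. Hence no solution, and no edge within a solution, is ever duplicated.

The first lemma tracks blocks while a depth-first search (DFS) tree is deleted from the top.

**Lemma 3.** *Let $T$ be a DFS tree of a connected graph $G$. Let $v_0,\dots,v_k$ be distinct vertices, where $v_0$ is the root and every other $v_i$ comes after its parent. Put $G_i=G-\{v_0,\dots,v_{i-1}\}$. Suppose that some tree edges $e$ have a deadline $d(e)$ with $e\in G_{d(e)}$. In linear time we can find, for every edge, the last $i$ (if any) such that it lies in a block of $G_i$ containing an edge of deadline at least $i$.*

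*Proof.* The part of $T$ in $G_i$ is a DFS forest. The blocks with cycles are obtained by merging fundamental cycles that share an edge.

For a vertex $c$ with parent $p$, let $\mathrm{high}(c)$ be the deepest proper ancestor of $p$ adjacent to $T_c$, if there is one. The tree edges entering $c$ and $p$ lie on a common fundamental cycle of $G_i$ exactly while $\mathrm{high}(c)$ is present. Join them by a *link* that expires when $\mathrm{high}(c)$ is deleted. Two tree edges then share a block exactly when unexpired links connect them. A non-tree edge, while present, is in the block of the tree edge entering its lower end.

To compute high, process the non-tree edges $uv$ by decreasing depth of the upper end $u$. Assign $u$ to all unassigned vertices on the tree path from $v$ that are at least two levels below $u$. Skipping assigned vertices is set union along a tree known in advance, which takes linear total time [4].

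The links form a forest. The answer for a tree edge is the maximum, over edges $e$ with a deadline in its component of this forest, of the minimum of $d(e)$ and the lifetimes of the links leading to $e$. One upward and one downward pass compute all answers. ∎

We call an execution *$M$-steady* if every time interval containing $q$ outputs has length $O(q+M)$. All hidden constants in this paper are absolute.

Both of our algorithms have the following form. An instance $X$ has an integer size $|X|$ and $N(X)\ge1$ solutions. Unless $X$ is a *leaf*, we have $|X|\geq 1$, and its solutions are partitioned among some *light* children and $h(X)\ge0$ *heavy* children.

```
Algorithm 1: Enum(X)
  if X is a leaf: solve X and return
  build the light children as separate copies
  call Enum on each of them, then release them
  for i = 1, ..., h(X):
      turn X in place into its i-th heavy child Y
      Enum(Y)
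      undo the changes, restoring X exactly
```

We require the following conditions for some constant $\varepsilon>0$. The last one is a potential-function form of Uno's push-out idea [15].

- **(B1)** The number $h(X)$ and all light children can be computed in $O(|X|)$ time. Each light child has size at most $(1-\varepsilon)|X|$. Together they have at least $\varepsilon|X|$ solutions.
- **(B2)** Any heavy child can be built in $O(|X|)$ time, has size at most $|X|$, and has at least $\varepsilon|X|$ solutions. A descending sequence of heavy children starting at $X$ has length $O(|X|)$, and its undo logs and new data occupy $O(|X|)$ words in total.
- **(B3)** There is a potential $\Psi\ge0$ that is $O(N(X))$ at leaves and elsewhere satisfies
$$\sum_{Y\text{ child of }X}\Psi(Y)\ \ge\ \Psi(X)+\varepsilon(1+h(X))|X|.$$

**Lemma 4.** *Assume (B1)–(B3). Suppose that every leaf $Y$ has an $M$-steady algorithm using $O(N(Y))$ time and $O(M)$ space. If $|X|=O(M)$, then Enum$(X)$ is $M$-steady and uses $O(N(X))$ time and $O(M)$ space.*

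*Proof.* A non-leaf call $X$ does $O((1+h(X))|X|)$ work outside its recursive calls. Summing (B3) over its recursion subtree shows that the whole call takes $O(N(X))$ time. From now on, regard building and undoing a heavy child as part of that child's call. By (B2), the time bound still holds.

Cut the recursion stack at its light children. The first instances of the resulting segments have geometrically decreasing sizes. Each segment stores its undo logs, its new data, and possibly the light children of its last instance. This is linear in the size of its first instance, so the total space is $O(M)$.

Consider an interval $I$ with $q$ outputs. The maximal calls lying wholly inside $I$ take $O(q)$ time. Every remaining step belongs to a call on the stack at the start or at the end of $I$. Fix one of these two stacks. Solving its leaf, if it has one, contributes $O(q+M)$, and all its undo operations contribute $O(M)$.

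Assign to each non-leaf $X$ on this stack the $O(|X|)$ work of building and releasing its light children and of building its successor on the stack. The instances with a light successor or no successor contribute $O(M)$, by the geometric decrease. Now consider those with a heavy successor.

- If $X$ began inside $I$, then its light children ran wholly inside $I$. Their outputs, at least $\varepsilon|X|$, pay for $X$. These outputs are disjoint for different such $X$.
- If $X$ began before $I$, then its assigned work ended before $I$, unless $X$ is one of the last two calls on the stack that began before $I$. These two contribute $O(M)$.

The total is $O(q+M)$. ∎

## 3 A subroutine for undirected $s$-$t$ paths

A *network* is a graph with distinct *poles* $s,t$ in which every vertex and edge lies on an $s$-$t$ path. Its blocks form a chain, called a bead string in [1]. Its poles and cut vertices are its *junctions*. In this section every edge carries a rope, and each $s$-$t$ path yields the union of its ropes as a solution.

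The size of a network is $\varphi=\mu+1$. As in [1], a network has at least $\varphi$ paths. Indeed, it can be built from one $s$-$t$ path by adding $\mu$ open ears, and each ear creates a new path.

To *reduce* a network, suppress its non-pole vertices of degree two, uniting the two ropes each time. This preserves $\varphi$ and the solutions. Afterwards all non-poles have degree at least three, so there are at most $3\varphi$ edges. A *subnetwork* is a subgraph that is a network with the same poles.

We combine two partitions. The first increases the potential, and the second supplies light children.

### 3.1 Increasing the total size

The following is the decomposition of $G+st$ into triconnected components, rooted at the added edge.

**Proposition 5 ([6, 7]).** *A network has a decomposition tree, computable in linear time, whose leaves are its edges. Each internal node is a network obtained by substituting its children, at least two, for the edges of a skeleton. The skeleton is a path between the poles (series), a bundle of edges between the poles (parallel), or a graph that becomes simple and 3-connected when the poles are joined by a new edge (rigid). No series node has a series child.*

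**Lemma 6.** *Let $G$ be a reduced network of size $\varphi$. In $O(\varphi)$ time we can partition its solutions among networks $G_1,\dots,G_d$, each the reduction of a subnetwork, such that*
$$\sum_i\varphi(G_i)\le2\varphi\qquad\text{and}\qquad\sum_i(\varphi(G_i)+1)\ge\tfrac54\varphi .$$

*Proof.* Descend the decomposition tree, carrying two ropes for the paths that join the current poles to $s$ and $t$. At a parallel node, descend into all children. At a series node, move the leading and trailing single edges into the two ropes, and descend if only one child remains. Stop in all other cases.

We obtain edge-disjoint *parts* whose sizes sum to $\varphi$. Together with their ropes, they partition the solutions. A part that is a single edge becomes one $G_i$. It has size 1 and contributes 2 to the second sum.

Let $K$ be any other part, with poles $a,b$. It is rigid, or a series composition whose first and last children are 2-connected. In both cases $a$ and $b$ are nonadjacent, their degrees $d_a,d_b$ are at least two, and $K^\circ=K-\{a,b\}$ is connected.

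An edge at a pole *uses* a subgraph if some $a$-$b$ path through that edge contains an edge of the subgraph. Let $g_a$ be the sum of $\mu(B)$ over the blocks $B$ of $K-a$ used by at least two edges at $a$. Define $g_b$ symmetrically. We claim that
$$g_a+g_b\ge\mu(K).\tag{1}$$

Fix a block $B$ of $K^\circ$. Project each edge at a pole to the vertex of $B$ nearest, in $K^\circ$, to its other end. Any edge at $a$ and any edge at $b$ lie on a common $a$-$b$ path. This path has an edge in $B$ exactly when their projections differ. If the edges at $a$ have two different projections, then every edge at $b$ uses $B$. Otherwise every edge at $a$ uses $B$, because one of them does. So $B$ is used by two edges at the same pole.

Since $K^\circ$ is connected, all edges at $b$ lie in one block of $K-a$, and every edge at $a$ uses it. Its value of $\mu$ is $d_b-1$ plus the values of the blocks of $K^\circ$ inside it. The other blocks of $K-a$ are blocks of $K^\circ$. The same holds with $a$ and $b$ exchanged. Hence $g_a+g_b\ge\mu(K^\circ)+d_a+d_b-2=\mu(K)$, proving (1).

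As $\varphi(K)\ge3$, we may assume $g_a\ge\varphi(K)/4$. Root the vertex–block incidence tree of $K-a$ at $b$, and order the edges at $a$ by the preorder of their other ends. The edges using any given block are consecutive. Assign the edges alternately to $S_1$ and $S_2$, and let $K_c$ be the union of the $a$-$b$ paths starting in $S_c$.

The networks $K_1,K_2$ partition the paths of $K$. Moreover, $\varphi(K_c)$ equals $|S_c|$ plus the sum of $\mu(B)$ over the blocks used by $S_c$. Therefore
$$\varphi(K_1)+\varphi(K_2)=\varphi(K)+g_a,$$
which lies between $\frac54\varphi(K)$ and $2\varphi(K)$. Attach the two ropes as edges to each $K_c$ and reduce. The work is linear in the size of the part. ∎

### 3.2 Finding light children

A *lobe* of an $s$-$t$ path $P$ is an edge outside $P$ with both ends on $P$, or a component of $G-V(P)$ together with its incident edges. Its *weight* is its number of edges minus its number of vertices outside $P$. The weights are positive and sum to $\varphi-1$. We balance them by the classical device of rerouting the path through a large component.

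**Lemma 7.** *In a network of size $\varphi\ge2$, we can find in linear time an $s$-$t$ path whose lobes all have weight at most $\varphi/2$.*

*Proof.* Take a DFS tree $T$ rooted at $s$. Let $\omega(z)$ count the non-tree edges whose lower end is in $T_z$, and call $z$ *large* if $\omega(z)>\varphi/2$. The large vertices, if any, form a path from the root. If $T_z$ spans a component of $G-V(P)$, then its lobe has weight $\omega(z)$.

Start with the tree path from $s$ to $t$. We maintain the invariant that a lobe of weight above $\varphi/2$, if there is one, comes from a subtree $T_z$.

In that case the parent $x$ of $z$ is on $P$. Since $G$ is a network, $T_z$ has a second neighbor on $P$. Walk along $P$ from $x$, alternating between the two directions, until a vertex $u\ne x$ with an edge $uv$ into $T_z$ is found. Replace the part of $P$ between $x$ and $u$ by the tree path from $x$ to $v$ and the edge $vu$.

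No removed vertex is adjacent to $T_z$. The rest of the old lobe therefore splits into lobes that are single edges or come from subtrees, of total weight $\omega(z)-1$. All other lobes have total weight $\varphi-\omega(z)<\varphi/2$. So the invariant holds. The next $z$ is the first large vertex that has not yet been on $P$, and we stop when there is none.

Each vertex enters and leaves $P$ at most once. A walk takes $O(1)$ steps plus $O(1)$ per removed vertex. For the adjacency test, let $\delta(v)$ be the depth of the deepest large ancestor of $v$, possibly $v$ itself. Store at each $u$ an edge $uv$ maximizing $\delta(v)$. For large $z$, we have $v\in T_z$ exactly when $\delta(v)$ is at least the depth of $z$, so each test takes constant time. ∎

We now partition the paths by their first deviation from $P$, as in [11, 16]. Deviations that end in a small part of the graph are merged into at most three instances.

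**Lemma 8.** *The solutions of a reduced network $G$ of size $\varphi\ge4$ can be partitioned among at most three light reduced networks and some number $h$ of heavy ones, so that:*

1. *each light network has size at most $3\varphi/4$, and their sizes sum to more than $\varphi/4$;*
2. *each heavy network is the reduction of a proper subnetwork and has size more than $\varphi/4$;*
3. *all sizes together sum to at least $\varphi+h(\varphi/4-1)$.*

*The light networks and $h$ can be computed in $O(\varphi)$ time, and so can any one heavy network.*

*Proof.* Let $P=(p_0,\dots,p_k)$ be the path from Lemma 7, and let $P_i$ be its prefix ending at $p_i$. Let $H_i$ be the union of the $p_i$-$t$ paths avoiding $p_0,\dots,p_{i-1}$. Then $G=H_0\supseteq\dots\supseteq H_k=\{t\}$, and we put $\varphi(H_k)=1$.

For $i<k$, the graph $H_i$ consists of the blocks of $G-\{p_0,\dots,p_{i-1}\}$ that contain an edge of $P$. Apply Lemma 3 to a DFS that follows $P$ first, giving the edge $p_ip_{i+1}$ of $P$ deadline $i$. This yields the last $H_i$ containing each edge, and hence each vertex.

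*Detours.* A *detour of level $i$* is a component of $H_i-p_i-V(H_{i+1})$ together with its incident edges in $H_i$, or an edge outside $P$ from $p_i$ to $H_{i+1}$. By the facts on blocks, a detour $C$ meets $H_{i+1}$ in exactly one vertex $x$, its *end*. It is a network with poles $p_i,x$. Counting edges and vertices gives
$$\varphi(H_i)=\varphi(H_{i+1})+\sum_{C\text{ of level }i}\varphi(C).\tag{2}$$

The detours partition the edges outside $P$, and their interiors partition the vertices outside $P$. Each detour lies in one lobe. The weight of a lobe is therefore the sum of the sizes of its detours, so $\varphi(C)\le\varphi/2$.

A path that first leaves $P$ at $p_i$ consists of $P_i$, a path through a unique detour $C$ of level $i$, and a path in $H_{i+1}$ from the end of $C$ to $t$. Conversely, every such concatenation is a path. We say that it *belongs to* $C$.

Let $J\ge1$ be the least index with $\varphi(H_J)\le\varphi/4$. Keep only the detours of level below $J$. Regard the edge $p_{J-1}p_J$ of $P$ as one *extra* detour of level $J-1$. Now every path belongs to exactly one detour.

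For a detour of level $i$ with end $x$, the union of the $x$-$t$ paths in $H_{i+1}$ is a final segment of its chain of blocks. This segment is $H_j$, where $p_j$ is the last junction of $H_{i+1}$ with $x\in H_j$. Call the detour *short* if $j\ge J$, and *long* otherwise. All detours of level $J-1$ are short.

To classify the detours, let $j(i)$ be the least $j\ge J$ such that $p_j$ is a junction of $H_{i+1}$. A detour of level $i$ is short exactly when its end is in $H_{j(i)}$. Let $b(a)$ be the largest index $b$ such that a lobe touches both $p_a$ and $p_b$, or $a$ if there is none. Then $p_j$ is a junction of $H_{i+1}$ exactly when $b(a)\le j$ for all $i<a<j$. As $i$ decreases, $j(i)$ can only increase. One sweep with a running maximum thus finds all $j(i)$.

*Heavy networks.* For a long detour $C$, take $P_i\cup C\cup H_j$ and reduce it. Its paths are those belonging to $C$. It omits an edge of $P$, and its size is
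$$\varphi(C)+\varphi(H_j)-1>\varphi(C)+\varphi/4-1.\tag{3}$$

*Light networks.* The short detours, including the extra one, have total size at most $\varphi$. Pack them in order into groups of total size at most $\varphi/2$, starting a new group only when necessary. Any two consecutive groups together exceed $\varphi/2$, so there are at most three groups.

For each group, take a copy of $H_J$ and a new pole $s^*$. Attach each detour of the group at its end. Give it a private copy of its other pole $p_i$, and join this copy to $s^*$ by an edge carrying the rope of $P_i$. An $s^*$-$t$ path cannot enter a second detour, since it could leave that detour only through $s^*$. So we obtain exactly the solutions belonging to the group. Delete what lies on no $s^*$-$t$ path, and reduce.

If $H'$ is the surviving part of $H_J$, the resulting size is $\varphi(H')-1+\sum_C\varphi(C)\le3\varphi/4$. For the group with the extra detour, $H'=H_J$. The light sizes therefore sum to at least $\varphi(H_J)$ plus the sizes of all short detours other than the extra one. By (2), this is at least $\varphi(H_{J-1})>\varphi/4$. Adding (3) for all long detours and using (2) again proves item 3. ∎

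**Theorem 9.** *The $N$ solutions of a reduced network of size $\varphi$ can be output as ropes by a $\varphi$-steady algorithm using $O(N)$ time and $O(\varphi)$ space.*

*Proof.* Networks of size below 16 are leaves and are solved by brute force. To a larger network apply Lemma 6. The resulting networks of size at most $3\varphi/4$ are light children. There are at most two others, and we replace each by the light and heavy networks of Lemma 8.

Either the light children contain all solutions, or Lemma 8 gives them total size above $3\varphi/16$. Every heavy child also has size above $3\varphi/16$. Since size is a lower bound on the number of solutions, the counts in (B1) and (B2) hold.

To build a heavy child, repeat the computation to identify its subnetwork, delete the other edges, and reduce. Each deletion or suppression changes $O(1)$ words and lowers the number of edges. This proves the rest of (B2).

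Let $\Psi=\varphi+1$. Lemma 6 raises the total potential by at least $\varphi/4-1\ge3\varphi/16$. Lemma 8 raises it by at least $3\varphi/16$ per heavy child. So (B3) holds, and Lemma 4 applies. ∎

## 4 Enumerating minimal Steiner trees via cores

### 4.1 Labeled instances

We store the choices hidden in an edge as a *label*. This extends the series and parallel edge records used for spanning trees [13]. A label $\ell$ denotes a nonempty family and has a *rank* $\lambda(\ell)$. A rope is a label of rank zero whose family has one member. There are three further constructions.

- **Product.** Two labels give the product of their families. Their ranks add.
- **Network.** A network $D$ with labeled edges gives the union, over its pole-to-pole paths, of the product of the labels on the path. The rank is $\mu(D)$ plus the ranks of all edge labels.
- **All but one.** A list of $k\ge2$ ropes gives the $k$ unions that omit one rope. The rank is $k-1$. Lists are stored as immutable binary trees, so they can be concatenated in constant time.

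**Lemma 10.** *A network label can be created in $O(|E(D)|)$ time and space, and the other labels in $O(1)$. Any label $\ell$ can be converted in $O(\lambda(\ell)+1)$ time into a reduced network of size $\lambda(\ell)+1$ whose edges carry ropes and whose solutions form the family of $\ell$.*

*Proof.* Store a label as a rope times a *body*, where the body is absent exactly when the rank is zero. A product unites the ropes, and creates a binary node only if both bodies are present. For a network label, first suppress the non-poles of degree two by taking products. If one edge remains, return its label. Otherwise the body is a network with $\mu(D)\ge1$ and $O(\mu(D))$ edges. An all-but-one body points to its list.

Convert recursively. The rope becomes an edge in series with the body, and a binary node becomes a series composition. In a network, substitute the conversions of the edge labels. A list becomes $k$ parallel edges, whose ropes are built from prefix and suffix unions.

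The networks and lists encountered have total size $O(\lambda(\ell))$. Their number is at least the number of binary nodes. Values of $\mu$ add under substitution, so the result has $\mu=\lambda(\ell)$. Finally, reduce it. ∎

An *instance* $X$ consists of a connected graph $G$, a root $r$, terminals $W\subseteq V(G)\setminus\{r\}$, a *base label* $\beta$, and a constraint $A$. Edges at $r$ are called *ports*. The constraint is either $\bot$ or a set of ports, called *active*. If $A=\bot$, no port is active.

Every edge $e$ has labels $\mathrm{in}(e)$ and $\mathrm{out}(e)$ and is of one of two kinds.

- For an *ordinary* edge, $\mathrm{out}(e)$ is the empty rope. Unless $e$ is a port, $\mathrm{in}(e)$ is a rope.
- A *string* has both ends in $W\cup\{r\}$ and stores a list of at least two ropes. Here $\mathrm{in}(e)$ is their union and $\mathrm{out}(e)$ is their all-but-one label. Each vertex other than $r$ meets at most two strings.

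A *tree of $X$* is a minimal Steiner tree of $(G,W\cup\{r\})$ that contains an active port, unless $A=\bot$. The solutions of $X$ form the family
$$\biguplus_{T\text{ tree of }X}\ \beta\cdot\prod_{e\in T}\mathrm{in}(e)\cdot\prod_{e\notin T}\mathrm{out}(e).$$
An edge is *useless* if it lies in no tree of $X$. Deleting an edge $e$ multiplies $\beta$ by $\mathrm{out}(e)$. Contracting a port $e$ multiplies $\beta$ by $\mathrm{in}(e)$, merges its other end into $r$, and deletes the resulting loops.

Write $\lambda(e)=\lambda(\mathrm{in}(e))$ and define
$$\Phi(X)=\mu(G)+\lambda(\beta)+\sum_{e}\lambda(e).$$
The ranks play a role similar to the debts on merged parallel edges in [5].

The *core* $K(X)$ consists of $W$ and all paths of $G-r$ between two terminals. Let $|K(X)|$ be its number of vertices plus its number of edges. In each component of $G-r$, the core is empty, a single terminal, or a connected union of blocks. From a core vertex $x$, we can reach $W$ in $G-r$ while avoiding any prescribed vertex other than $x$.

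The next lemma shows that committing to one port leaves almost everything near the core usable.

**Lemma 11.** *Let $g=ra$ be a port such that $a$ can reach $W$ in $G-r$. Then $g$ lies in a minimal Steiner tree of $(G,W\cup\{r\})$. Moreover, there is a vertex $x^*$ such that every core edge, and every port at a core vertex other than $x^*$, lies in such a tree together with $g$. If $a$ is in the core, then $x^*=a$.*

*Proof.* A subtree that contains $r$ and whose other leaves are terminals extends to a minimal Steiner tree. To see this, extend it to a spanning tree and prune, as in [10]. Fix a path $R$ from $a$ to $W$ in $G-r$. The subtree $g+R$ proves the first claim.

Let $e$ lie on a path $Q$ between terminals in $G-r$. If $a$ is in the component of $Q$, take $g$, $Q$, and a shortest path from $a$ to $Q$ in $G-r$. Otherwise take $g+R$, $Q$, and a shortest path from $r$ to $Q$. Both subtrees extend as required.

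Let $x^*$ be the first core vertex on $R$, and let $x\ne x^*$ be a core vertex with a port. In $G-r$, the vertex $a$ reaches $W$ via $x^*$ while avoiding $x$. Also, $x$ reaches $W$ while avoiding any other prescribed vertex. So no single vertex meets all paths from $\{a,x\}$ to $W$. Menger's theorem gives two disjoint such paths. Add the two ports and extend. ∎

### 4.2 Reducing an instance

An instance is *reduced* if the following conditions hold.

- **(a)** $G-r$ is the core, and no edge is useless.
- **(b)** $G$ has no bridge, and every vertex other than $r$ has at most four ports.
- **(c)** Non-terminals other than $r$ have degree at least three. No terminal of degree two has two neighbors that are terminals of degree two.

The size of a reduced instance is $|X|=|K(X)|$. It has at most $4|X|$ edges. We also have
$$|X|\le18\mu(G).\tag{4}$$
To see this, suppress all non-root vertices of degree two. This leaves $m'$ edges and $n'\le2m'/3$ non-root vertices, so $\mu(G)=m'-n'\ge m'/3$. By (c), $|E(G)|\le3m'\le9\mu(G)$. Finally, $|X|\le2|E(G)|$.

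**Lemma 12.** *An instance $X$ that has a tree can be turned in linear time into a reduced instance $X'$ with the same solutions, such that $|X'|\le|K(X)|$ and*
$$\Phi(X')\ge\Phi(X)-\sum_{e\text{ useless in }X}(1+\lambda(e)).$$

*Proof.* We perform five steps. Deleting an edge $e$ is charged $1+\lambda(e)$, and isolated non-root vertices are discarded. We check that only useless edges of $X$ are deleted and that no other operation lowers $\Phi$.

*Step 1: prune.* Delete the edges that lie on no path from $r$ to a terminal. They are useless, and by Lemma 11 the core is unchanged.

*Step 2: absorb.* For a core vertex $x$, let $D_x$ be the union of the $r$-$x$ paths containing no other core vertex. A path from $r$ to a terminal stays in the core once it reaches the core. Also, each component of $G-r-V(K(X))$ has just one neighbor in the core. Hence the nonempty $D_x$ are internally disjoint networks that partition the non-core edges. Their interiors contain no terminal, so a tree uses either no edge of $D_x$ or one $r$-$x$ path in it.

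If $A\ne\bot$ and all active ports lie in one $D_x$, delete the edges of $D_x$ that lie on no $r$-$x$ path of $D_x$ starting with an active port. These edges are useless.

Now consider each $D_x$. Its strings are ports at $x$, and we leave them unchanged. Let $D$ be the rest. Let $D^1$ and $D^0$ be the unions of its $r$-$x$ paths that start with an active and an inactive port, respectively. Replace $D$ by an active port at $x$ with the network label of $D^1$ and an inactive port at $x$ with that of $D^0$, omitting empty ones. This preserves the solutions. It lowers the number of edges unless $D$ already has this form, in which case we change nothing.

If one port is created, $\Phi$ is unchanged. Suppose two are created. The graphs $D^0-r$ and $D^1-r$ are connected, consist of $x$ and whole blocks of $D-r$, and together cover $D-r$. Counting the ports gives
$$\mu(D^0)+\mu(D^1)+1=\mu(D)+\sum_{B\text{ common block}}\mu(B).\tag{5}$$
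The common edges are not ports, so they have rank zero. Thus $\Phi$ increases by the last sum in (5).

Now $G-r$ is the original core, and (a) follows from Lemma 11. For an inactive port when $A\ne\bot$, we use that the deletion above guarantees an active port at a different vertex.

*Step 3: separate blocks.* Make every cut vertex $x\ne r$ of $G$ a terminal. In every block at $x$, except the one leading toward $r$, replace $x$ by $r$. The new ports are inactive.

Since no edge is useless, every cut vertex $x\neq r$ separates $r$ from a terminal, and so belongs to every tree. A minimal Steiner tree therefore consists of one minimal Steiner tree in each block, for the terminals, cut vertices, and root of that block. So the trees, viewed as edge sets, are unchanged, and so is $\Phi$. Now only $r$ can be a cut vertex.

*Step 4: absorb again and contract.* Repeat Step 2. No edge is deleted, since none is useless, and no cut vertex is created. Each non-root vertex now has at most two ordinary ports and two string ports. Every bridge is a port at a terminal of degree one. Contract the bridges, and set $A=\bot$ if one of them was active. Now (a) and (b) hold.

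*Step 5: merge in series.* Suppress each non-terminal $w\ne r$ of degree two. As $w$ is in the core, its two edges are ordinary non-ports, and we unite their ropes.

Next, while a terminal $w$ of degree two has neighbors $u,v$ that are terminals of degree two, replace $uw$ and $wv$ by a string $uv$. Its list is the concatenation of their lists, where an ordinary edge counts as a list of one rope.

An old tree contains both edges or exactly one. Trees with both correspond to new trees containing $uv$. Since $u$ and $v$ are terminals, trees with exactly one correspond to new trees avoiding $uv$, together with a choice of the missing edge. These choices are precisely those in $\mathrm{out}(uv)$, so the solutions are preserved. Strings are created only at vertices of degree two, so the bound of two strings per non-root vertex is kept.

Step 5 establishes (c) and preserves $\Phi$ and (b). It also preserves (a), since each new edge is a core edge and Lemma 11 applies. Steps 3–5 never enlarge $G-r$, so $|X'|\le|K(X)|$. Each step takes linear time, using block computations and scans of paths of degree-two vertices. ∎

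### 4.3 Branching along a depth-first search tree

Reduced instances of size zero are leaves. Let $X$ be reduced, with $\sigma=|X|\ge1$ and $\mu=\mu(G)$. We partition its trees by the first missing edge of a fixed tree in preorder. This is Lawler's partition [11], in the order used for directed spanning trees in [5].

Compute a DFS tree $T$ of $G$ from $r$, starting with an active port if $A\ne\bot$. Let $T^*$ be the minimal subtree of $T$ containing $W\cup\{r\}$. Let $r=v_0,v_1,\dots,v_k$ be its vertices in preorder, and let $e_i$ be the tree edge entering $v_i$. Every component of $G-r$ contains a terminal, so $e_1$ is the first edge of the search and $T^*$ is a tree of $X$.

Put $X_0=X$. For $i\ge1$, obtain $X_i$ by contracting $e_1,\dots,e_i$. Its constraint is $\bot$ if $v_i$ is a terminal. Otherwise its active ports are the ports that were incident to $v_i$.

In the subtree $\{e_1,\dots,e_i\}$, only $r$ and $v_i$ can be leaves outside $W$. The trees of $X_i$ therefore correspond exactly to the trees of $X$ containing this subtree. Note that $e_{i+1}$ is active in $X_i$ unless the constraint is $\bot$.

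Let $Y_i$ be $X_{i-1}$ with $e_i$ deleted. Its graph is connected by (b). Write $K_i=K(X_i)$. Then $K(Y_i)=K_{i-1}$ and $G-r=K_0\supseteq\dots\supseteq K_k=\emptyset$. Let $j\ge1$ be the least index with
$$|K_j|\le\left(1-\tfrac1{288}\right)\sigma .$$

The only light child of $X$ is the reduction of $X_j$. The heavy children are the reductions of those $Y_i$, for $1\le i\le j$, that have a tree. These children partition the solutions. By Lemma 12, they satisfy the size bounds in (B1) and (B2).

**Lemma 13.** *This branching satisfies the time and memory requirements of (B1) and (B2).*

*Proof.* Consider the DFS forest left after deleting $v_0,\dots,v_i$. The tree edge entering $c$ lies on a forest path between two terminals exactly when two conditions hold: $T_c$ contains a terminal, and the deepest ancestor of $c$ with more terminals in its subtree exists and is still present. This defines deadlines. An edge is in $K_i$ exactly when its block contains such a tree edge. A vertex is in $K_i$ exactly when it is a remaining terminal or an end of an edge of $K_i$. So Lemma 3 gives all $|K_i|$, and hence $j$, in $O(\sigma)$ time.

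By Lemma 11, $Y_i$ has a tree exactly when its constraint is $\bot$ or one of its active ports leads to a vertex that reaches a terminal without passing through the root. For $i=1$, this means $A=\bot$ or $|A|\ge2$. For $i\ge2$, it means that $v_{i-1}$ is a terminal, or that it has at least two edges into subtrees $T_c$ with $c$ a child of $v_{i-1}$ in $T^*$. One traversal decides all these conditions. Any one child can then be built in $O(\sigma)$ time by Lemma 12, sharing the existing labels.

Consider a descending sequence of heavy children. Each step lowers the number of edges, so the sequence has length $O(\sigma)$. Deletions, contractions, absorptions, and merges use $O(1)$ words per unit decrease in the number of edges. In particular, only $O(\sigma)$ edge records ever exist along the sequence.

The remaining changes are also few. Each end of an edge is redirected to $r$ at most once. An edge becomes active only when it is created or first becomes a port, so it is activated and deactivated at most once. A vertex becomes a terminal at most once and is removed at most once. The total is $O(\sigma)$ words. ∎

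**Lemma 14.** *The potential $\Psi(X)=\Phi(X)+10-|X|/144$ satisfies (B3), and every child of $X$ has at least $\sigma/360$ solutions.*

*Proof.* For a child $Z$, let $U(Z)$ be the set of edges of $G$ lying in none of the trees of $X$ assigned to $Z$. Contracting a port preserves $\Phi$ apart from the deletion of loops. All edges deleted on the way to $Z$ are in $U(Z)$. With Lemma 12 this gives
$$\Phi(Z)\ge\Phi(X)-\sum_{e\in U(Z)}(1+\lambda(e)).\tag{6}$$

We bound $|U(Z)|$ by Lemma 11. If $Z$ comes from $Y_i$, apply the lemma to $Y_i$ and a port of one of its trees, chosen active unless the constraint is $\bot$. If $Z$ is light, put $i=j$ and apply it to $X_{j-1}$ and the port $e_j$.

In both cases $U(Z)$ contains no edge of $K_{i-1}$. Among the ports of $G$ at vertices of $K_{i-1}$, it contains at most $e_i$ and the four ports at $x^*$. By the choice of $j$, fewer than $\sigma/288$ vertices and edges of $G-r$ are missing from $K_{i-1}$. Each accounts for at most four further edges. By (4),
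$$|U(Z)|\le\sigma/72+5\le\mu/4+5.$$
Hence
$$\Phi(Z)\ge\tfrac34\mu-5+\lambda(\beta)+\sum_{e\notin U(Z)}\lambda(e).\tag{7}$$

Let $d=1+h(X)$ be the number of children. By (a), every edge is outside $U(Z)$ for some $Z$. Summing (7) therefore gives $\sum_Z\Phi(Z)\ge\Phi(X)-\mu+d(\frac34\mu-5)$. If $d\ge2$, then
$$\sum_Z\Psi(Z)-\Psi(X)\ \ge\ \left(\tfrac34d-1\right)\mu+5d-10-\frac{d\sigma}{144}\ \ge\ \frac{d\mu}4-\frac{d\sigma}{144}\ \ge\ \frac{d\sigma}{144}.$$
If $d=1$, then $U(Z)=\emptyset$, so $\Phi(Z)\ge\Phi(X)$ by (6). The child is light, and so $\Psi(Z)-\Psi(X)\ge\sigma/(288\cdot144)$.

By (4), $\Psi\ge\frac78\Phi+10>0$ on every reduced instance. At a leaf, $G$ is the single vertex $r$ and the solutions are the family of $\beta$. Lemma 10 gives $N\ge\lambda(\beta)+1$ there, so $\Psi\le10N$. This proves (B3), and by induction $\Psi\le10N$ on all instances. Finally, (7) gives
$$10N(Z)\ \ge\ \tfrac78\left(\tfrac34\mu-5\right)+10\ \ge\ \mu/2\ \ge\ \sigma/36 .\qquad∎$$

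**Theorem 15.** *The $N$ minimal Steiner trees of $(G,W)$ can be output as ropes by an $(n+m)$-steady algorithm using $O(n+m+N)$ time and $O(n+m)$ space.*

*Proof.* If the terminals do not lie in one component, there is no solution. Otherwise keep that component, choose $r\in W$, and remove $r$ from $W$. Let $A=\bot$, let $\beta$ be the empty rope, and make each edge ordinary, labeled by itself. The solutions of this instance are exactly the minimal Steiner trees. Reduce it and run Algorithm 1. Lemmas 13 and 14 give (B1)–(B3).

It remains to solve the leaves. Let $\rho$ count the ordinary non-port edges and the list entries of all strings. The value $\Phi$ can increase in only two ways.

- Deleting a string with $k$ entries adds at most $k-1$ to $\Phi$ and lowers $\rho$ by $k$.
- An absorption adds the last sum in (5), which is at most the number of non-port edges it removes.

No operation increases $\rho$. So $\Phi+\rho$ never increases, and initially it is at most $2m$. Thus $\lambda(\beta)\le2m$ at every leaf $Y$.

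Convert $\beta$ by Lemma 10 and apply Theorem 9. The conversion takes $O(\lambda(\beta)+1)$ time, which is both $O(m)$ and $O(N(Y))$. The leaf is therefore solved by an $m$-steady algorithm in $O(N(Y))$ time and $O(m)$ space. Lemma 4 completes the proof. ∎

### 4.4 Obtaining constant delay

We finish with an output queue [14]. The queued solutions share their rope nodes, which keeps the space linear.

*Proof of Theorem 2.* Put $M=n+m$, and call the algorithm of Theorem 15 the *producer*. Fix an integer constant $c$ such that every interval of its execution with $q$ outputs has at most $c(q+M)$ steps. Its outputs go into a queue with room for $M+2$ pointers.

During preprocessing, run the producer until the queue is full or the producer halts. This takes $O(M)$ time. On each request, run it for a round of $c$ further steps, stopping early if the queue is full or the producer halts. Then report the first entry of the queue.

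Suppose that the producer has not halted, and consider the last moment at which the queue was full. If $a$ complete rounds have been run since then, at most $a+1$ entries have been removed. By steadiness, at least $a-M$ entries have been added. The queue therefore holds at least
$$M+2-(a+1)+(a-M)=1$$
entry. So an empty queue means that the enumeration is complete, and the delay is $O(1)$.

We must also keep the queued ropes alive. Allocate rope nodes from a pool with a free list. When the producer releases a node, put it on a list attached to its most recent output, or free it at once if there has been no output. After that output has been reported and the next solution is requested, splice its list into the free list in constant time. Later outputs cannot refer to these nodes, since they were produced after the release.

All nodes waiting on these lists were released during an interval containing at most $M+3$ outputs. By steadiness there are $O(M)$ of them, so the total space is $O(n+m)$. Finally, a traversal of the reported rope writes out its tree $T$ in $O(|T|)$ time. ∎

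## References

1. E. Birmelé, R. Ferreira, R. Grossi, A. Marino, N. Pisanti, R. Rizzi, and G. Sacomoto. Optimal listing of cycles and st-paths in undirected graphs. *SODA*, 2013.
2. H.-J. Boehm, R. Atkinson, and M. Plass. Ropes: an alternative to strings. *Software: Practice and Experience* 25, 1995.
3. F. Capelli and Y. Strozecki. Geometric amortization of enumeration algorithms. *STACS*, 2023. arXiv:2108.10208.
4. H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30, 1985.
5. P. Gawrychowski and M. Knapik. Enumerating all directed spanning trees in optimal time. arXiv:2603.11763, 2026.
6. C. Gutwenger and P. Mutzel. A linear time implementation of SPQR-trees. *Graph Drawing*, 2000.
7. J. E. Hopcroft and R. E. Tarjan. Dividing a graph into triconnected components. *SIAM J. Comput.* 2, 1973.
8. S. Kapoor and H. Ramesh. Algorithms for enumerating all spanning trees of undirected and weighted graphs. *SIAM J. Comput.* 24, 1995.
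9. B. Kimelfeld and Y. Sagiv. Efficiently enumerating results of keyword search over data graphs. *Inf. Syst.* 33, 2008.
10. Y. Kobayashi, K. Kurita, and K. Wasa. Linear-delay enumeration for minimal Steiner problems. *PODS*, 2022. arXiv:2010.11462.
11. E. L. Lawler. A procedure for computing the K best solutions to discrete optimization problems and its application to the shortest path problem. *Management Science* 18, 1972.
12. A. Shioura, A. Tamura, and T. Uno. An optimal algorithm for scanning all spanning trees of undirected graphs. *SIAM J. Comput.* 26, 1997.
13. M. J. Smith. *Generating spanning trees*. Thesis, University of Victoria, 1997.
14. T. Uno. Two general methods to reduce delay and change of enumeration algorithms. NII Technical Report, 2003.
15. T. Uno. A new approach to efficient enumeration by push-out amortization. arXiv:1407.3857, 2014.
16. J. Y. Yen. Finding the K shortest loopless paths in a network. *Management Science* 17, 1971.
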